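\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\s{\mathbb{S}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Milnor balls and the conical structure of holomorphic foliations near an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topology of an analytic set in a small ball does not depend on the radius. We show that the corresponding statement for holomorphic foliations by curves is false on a non-empty open set of jets, in every dimension $n\ge2$ and every multiplicity $\nu\ge2$, however the strictly pseudoconvex balls are chosen. In the plane, for almost every principal part, we obtain a dichotomy: either the foliation is logarithmic, and then it is a cone, or each topological type of ball occurs for only countably many radii. We also answer a question of Lim\'on and Seade. The foliations induced on small spheres can have infinitely many topological types, although in the plane they have a single type for almost every principal part.
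\end{abstract}

\section*{Introduction}

In 1968 Milnor \cite{Mi} based the topological study of singularities on the cone theorem: inside a small ball, an analytic set is a cone over its trace on the boundary sphere. All small balls therefore look alike, and one may speak of \emph{the} Milnor ball and \emph{the} link. The aim of this article is to find out whether singular holomorphic foliations have Milnor balls and links.

Let $\F$ be a foliation by curves with an isolated singularity at $0\in\C^n$. Following Thom \cite{Th}, one takes a Morse function $g$ with a minimum at $0$ and restricts it to the leaves. Its critical points there are the contacts of $\F$ with the spheres $g=\e$. Linear flows were studied in this way in \cite{CKP}. G\'omez-Mont, Seade and Verjovsky \cite{GSV} proved that the foliations induced on small spheres are all equivalent when every contact is a non-degenerate minimum. Lim\'on and Seade extended this to leaves of any dimension. They asked whether it remains true when other Morse indices occur \cite[Question 1]{LS}, and expected a negative answer.

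We begin with the balls. We allow $g$ to be any function that is real analytic and strictly plurisubharmonic away from its minimum at $0$, so our negative results cannot be repaired by a better choice of $g$. Morse theory on the leaves gives a general obstruction (Theorem \ref{t:obstruction}): if the small balls are all equivalent, then every limit cycle near $0$ comes from a separatrix. In the plane this forces all the holonomy groups of the resolution to be solvable (Corollary \ref{c:solvable}).

The obstruction is robust. For all $n\ge2$ and $\nu\ge2$ there is an open set of $(\nu+1)$-jets of vector fields of multiplicity $\nu$ such that no germ with one of these jets has a Milnor ball, or is a cone even in a purely topological sense (Theorem \ref{t:open}).

In the plane we get a complete answer for almost every principal part of degree $\nu\ge2$, with arbitrary higher order terms (Theorem \ref{t:plane}). The foliation is a cone if and only if it has a first integral $\prod f_j^{\alpha_j}$. If it has none, then for every $g$ each type of small ball occurs for at most countably many radii. A single germ thus has a continuum of local topological types.

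Finally, Section \ref{s:spheres} answers the question of \cite{LS}. There is a germ in $\C^2$ satisfying its hypotheses whose links have infinitely many types near $0$, for every analytic Morse function (Theorem \ref{t:no}). On the other hand, for almost every principal part in the plane the small round links are all equivalent (Theorem \ref{t:yes}). So a typical degenerate singularity in the plane has a well defined link but no Milnor ball.

We use several ideas from elsewhere. The approximation of linear maps by holonomy maps goes back to Khudai-Verenov and Ilyashenko (see \cite{IY}). The words in Section \ref{s:open} are chosen in the spirit of the blenders of Bonatti and D\'{\i}az \cite{BD}. The passage from uncountably many homeomorphisms to two nearby ones is as in \cite{CK}. Among related works, Mar\'{\i}n and Mattei \cite{MM} construct neighbourhoods of the separatrices adapted to the topology of the leaves, and Ito and Sc\'ardua \cite{IS} study resonant saddles on small spheres. Degenerate singularities whose contacts are all minima appear in the theorem of Alvarez and Deroin \cite{AD} on the Jouanolou foliation of degree two, which Gehlawat \cite{Ge} has extended to all degrees.

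\section{Some definitions and examples}\label{s:def}

Throughout, $\F$ is defined near $0\in\C^n$, $n\ge2$, by a holomorphic vector field $X=X_\nu+X_{\nu+1}+\cdots$ with an isolated zero. Here $X_k$ is homogeneous of degree $k$, and $X_\nu\ne0$ is the \emph{principal part}. A \emph{separatrix} is an invariant irreducible germ of curve through $0$.

\begin{definition}
A \emph{radius function} is a continuous function $g\ge0$ near $0$ that vanishes only at $0$, and is real analytic and strictly plurisubharmonic elsewhere.
\end{definition}

Every analytic Morse function with $g(0)=0$ and index $0$ is a radius function. We restrict $g$ to a small compact neighbourhood of $0$, fix $\e_*>0$ below its boundary values, and put
\[
\U=\{g<\e_*\},\qquad \U^*=\U\setminus\{0\},\qquad \B_\e=\{g\le\e\},\qquad \s_\e=\{g=\e\}.
\]
The set $\U$ is pseudoconvex. Leaves are taken in $\U^*$. A path is \emph{leafwise} if it lies in one leaf. Since a leaf meets a flow box in countably many plaques, such a path is continuous for the topology of the leaf.

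\begin{definition}\label{d:cone}
The balls $\B_\e$ and $\B_{\e'}$ are \emph{equivalent} if there is a homeomorphism between them that fixes $0$ and, together with its inverse, preserves leafwise paths. The balls \emph{stabilise} if all sufficiently small ones are equivalent.

The germ $\F$ is a \emph{cone} if some neighbourhood $V$ of $0$ admits a continuous family of injective maps $\varphi_t:V\to V$, $t\ge0$, fixing $0$ and preserving leafwise paths, with $\varphi_0=\mathrm{id}$ and $\varphi_t\to0$ uniformly as $t\to\infty$.
\end{definition}

As $g$ has no local maximum, the interior of $\B_\e$ is $\{g<\e\}$. By invariance of domain, equivalences preserve interiors.

\begin{examples}\label{ex:plane}
i) If $X$ is homogeneous, the homotheties show that $\F$ is a cone and that the round balls stabilise.

ii) Let $n=2$ and $X_\nu=P\partial_x+Q\partial_y$. Assume that $D(t)=Q(1,t)-tP(1,t)$ has $\nu+1$ distinct roots $t_j$. Then
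\begin{equation}\label{e:res}
\frac{P(1,t)}{D(t)}=-\sum_j\frac{\alpha_j}{t-t_j},\qquad \sum_j\alpha_j=1,
\end{equation}
and $\prod(y-t_jx)^{\alpha_j}$ is a first integral of $X_\nu$. The $t_j$ and the \emph{residues} $\alpha_j$ can be prescribed. Suppose the residues are non-zero. After one blow-up, the exceptional line $E$ is invariant by $\F$ and carries $\nu+1$ singular points $p_j$. The complement $E^*$ of these points in $E$ is a leaf, and the holonomy of a small loop around $p_j$ has multiplier $e^{-2\pi i\alpha_j}$.

We call $X_\nu$ \emph{generic} if no $\alpha_j$ is real and these multipliers generate a dense subgroup of $\C^*$. For $\nu\ge2$, almost every principal part is generic. In that case the $p_j$ are hyperbolic, and $\F$ has exactly $\nu+1$ separatrices.
\end{examples}

\section{Morse theory on the leaves}\label{s:morse}

\begin{definition}
The \emph{height} $b(\gamma)$ of a leafwise path $\gamma$ is the infimum of $\max_{\gamma'}g$ over the paths $\gamma'$ homotopic to $\gamma$ in its leaf, with fixed endpoints. The height of an essential leafwise loop is defined in the same way, using free homotopies.
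\end{definition}

We show that heights are attained and vary continuously, although the leaves are not closed and the contacts may be degenerate. Fix a complete Riemannian metric on $\U^*$. We lift a path $\gamma$ to the universal cover $\Sigma$ of its leaf, and an essential loop $\gamma$ to the annular cover $\Sigma$ that it determines. The metric and the function $g$ lift to $\Sigma$.

\begin{lemma}\label{l:ascent}
Given $0<a<a'<\e_*$, there is $\ell>0$, independent of $\Sigma$, with the following property. If $p\in\Sigma$ and $g(p)>r\ge a$, some path in $\{g>r\}$ joins $p$ to $\{g\ge a'\}$ and stays within distance $\ell$ of $p$.
\end{lemma}

\begin{proof}
By compactness there is $c>0$ such that each point $p$ of $\{a\le g\le a'\}$ is the centre of a holomorphic disc $\{|t|\le1\}$ in its leaf, of diameter at most $1$, on which $g-c|t|^2$ is subharmonic. Put $r'=\max(r,g(p)-c/2)$. By the maximum principle, the component of $\{g-c|t|^2>r'\}$ containing $p$ reaches the boundary of the disc. So $p$ is joined in $\{g>r\}$ to a point where $g>g(p)+c/2$. Repeat this at most $1+2\e_*/c$ times.
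\end{proof}

A \emph{wall of level} $r>0$ for $\gamma$ is a compact arc or closed curve in $\Sigma\cap\{g>r\}$ which misses the endpoints of $\gamma$, has its own ends (if any) in $\{g>\max_\gamma g\}$, and has odd intersection number with $\gamma$.

\begin{lemma}\label{l:wall}
If $\gamma$ has a wall of level $r$, then $b(\gamma)>r$.
\end{lemma}

\begin{proof}
A wall is compact, so it is also a wall of some level $r'>r$. By repeated use of Lemma \ref{l:ascent}, prolong its ends by rays that lie in $\{g>\max(r',\max_\gamma g)\}$ and along which $g\to\e_*$. These rays are proper and miss $\gamma$. We obtain a locally finite cycle modulo $2$ in $\{g>r'\}$ with odd intersection number with $\gamma$. Every curve homotopic to $\gamma$ meets it.
\end{proof}

\begin{lemma}\label{l:attained}
Suppose $b(\gamma)\ge a>0$. Choose $a'$ with $\max_\gamma g<a'<\e_*$, and $\ell$ as in Lemma \ref{l:ascent}. Let $N\subset\Sigma$ be a compact disc (for a path) or a compact essential annulus (for a loop), whose interior contains all points within distance $\ell$ of $\gamma$. Then $b(\gamma)$ is attained by a curve in $N$.
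\end{lemma}

\begin{proof}
Shrinking $N$ slightly, we may assume its boundary is real analytic. Put $r=b(\gamma)$. The set $K=N\cap\{g\le r\}$ is semianalytic, so the pair $(N,K)$ can be triangulated. Suppose that $K$ contains no curve homotopic to $\gamma$.

If $\gamma$ is a path, its endpoints lie in different components of $K$. They are then separated by a closed curve in $N\setminus K$, or by an arc in $N\setminus K$ with ends on $\partial N$. If $\gamma$ is a loop, an arc in $N\setminus K$ joins the two boundary circles. In each case this curve has odd intersection number with $\gamma$.

Prolong its ends, if any, by Lemma \ref{l:ascent}. The added paths miss $\gamma$, because they start at distance greater than $\ell$ from it. The result is a wall of level $r$, which contradicts Lemma \ref{l:wall}.
\end{proof}

We now recall a theorem of Ilyashenko \cite{Il}, which applies because $\U$ is Stein. If $T\subset\U^*$ is a holomorphic transversal disc, the universal covers of the leaves, based at the points of $T$, form a Hausdorff complex manifold. This \emph{covering tube} maps submersively onto $T$, with these covers as fibres, and locally biholomorphically to $\U^*$. In particular each compact disc $N$ in a fibre extends to a product family of discs $N_s$ in the nearby fibres.

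\begin{lemma}\label{l:cont}
Let $\gamma_s$ be a continuous family of leafwise paths starting on $T$. Then $b(\gamma_s)$ is continuous in $s$. For $s$ near a given $s_0$, it is attained by a path in a fixed compact subset of the covering tube.
\end{lemma}

\begin{proof}
Choose $a$, $a'$ and $\ell$ valid for all $s$ near $s_0$, and a disc $N$ containing all points within distance $\ell+1$ of $\gamma_{s_0}$. For $s$ near $s_0$, Lemma \ref{l:attained} applies to $\gamma_s$ and $N_s$. So $b(\gamma_s)$ is the minimum of $\max g$ over the paths in $N_s$ joining the endpoints of $\gamma_s$. This is continuous in $s$, since the functions $g|_{N_s}$ vary continuously in the uniform norm.
\end{proof}

\begin{lemma}\label{l:zero}
Let $\gamma\subset\B_\e$ be an essential leafwise loop of height $0$. Then $\gamma$ is homotopic in its leaf to a loop around $0$ in a separatrix, and is joined to that separatrix by a leafwise path in $\B_\e$. Moreover $\int_\gamma\theta=0$ for every holomorphic $1$-form $\theta$ on $\U$.
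\end{lemma}

\begin{proof}
The annulus $\Sigma$ contains simple essential loops on which $\max g\to0$. After extraction they are disjoint and tend to one end. By the maximum principle, the map $\Sigma\to\C^n$ tends to $0$ at that end. Since the map is not constant, the end is a puncture, and the map extends holomorphically across it. The extension parametrises a separatrix.

The filled surface is simply connected, which gives the last assertion. The loop $\gamma$ winds once around the puncture. So the puncture lies in a relatively compact component of the complement of $\gamma$, and $g\le\e$ on that component.
\end{proof}

\section{Limit cycles and critical radii}

A \emph{limit cycle} is a leafwise loop whose base point is an isolated fixed point of its holonomy. Such a loop is essential. Every leafwise loop uniformly close to it follows the same chain of plaques, and so is homotopic to it in its leaf.

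\begin{theorem}\label{t:obstruction}
Suppose that every ball $\B_\e$ contains a limit cycle of positive height. Then the balls do not stabilise, and $\F$ is not a cone.
\end{theorem}

\begin{proof}
Call $\e$ \emph{critical} if some leafwise loop $\gamma_\e$ in $\B_\e$ is not a uniform limit of leafwise loops in $\{g<\e\}$. Equivalences of balls preserve this property.

There are only countably many critical radii. To see this, fix a countable base for the uniform topology on loops. To a critical $\e$ assign a basic open set that contains $\gamma_\e$ and no leafwise loop in $\{g<\e\}$. If $\e<\e'$ are critical, the set assigned to $\e'$ does not contain $\gamma_\e$. So the assignment is injective.

Now let $\gamma$ be a limit cycle of height $r>0$. By Lemma \ref{l:attained} we may assume $\gamma\subset\B_r$. All nearby leafwise loops are homotopic to $\gamma$, so none lies in $\{g<r\}$. Thus $r$ is critical. Hence both critical and non-critical radii accumulate at $0$, and the balls do not stabilise.

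Finally suppose $\varphi_t$ is as in Definition \ref{d:cone}. Take a limit cycle $\gamma$ of positive height so close to $0$ that all the loops $\varphi_t\gamma$ lie in $\U$. Consider the set of $t$ such that $\varphi_{t'}\gamma$ lies in the leaf of $\gamma$, and is homotopic to $\gamma$ there, for all $t'\le t$. It is open, because these loops are limit cycles. It is closed, because a transverse coordinate of $\varphi_{t'}\gamma$ is continuous in $t'$ and takes countably many values on one leaf, hence is constant. Letting $t\to\infty$ gives $b(\gamma)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{c:solvable}
Let $n=2$, and suppose some invariant component of the divisor in the reduction of singularities of $\F$ has non-solvable holonomy group. Then $\F$ is not a cone, and the balls stabilise for no radius function.
\end{corollary}

\begin{proof}
By \cite{BLL}, if finitely many germs generate a non-solvable subgroup of $\mathrm{Diff}(\C,0)$, then the pseudogroup generated by their restrictions to any small disc has an attracting fixed point other than $0$. Apply this on a transversal $T$ to the given component. We get limit cycles arbitrarily close to $0$, passing through points of $T$ that tend to the divisor.

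All but finitely many separatrices meet the divisor at regular points of the reduced foliation, and so have trivial holonomy. The others form a closed invariant curve in a small ball, and this curve misses the points of $T$ near the divisor. By Lemma \ref{l:zero}, the cycles close to $0$ have positive height.
\end{proof}

\section{Open sets of singularities with no Milnor ball}\label{s:open}

\begin{theorem}\label{t:open}
Let $n\ge2$ and $\nu\ge2$. There is a non-empty open set of pairs $(X_\nu,X_{\nu+1})$ such that, whatever the terms of higher order, $X$ has an isolated zero, $\F$ is not a cone, and the balls stabilise for no radius function.
\end{theorem}

We first build a model, and then show that all nearby jets have small limit cycles of positive height. We use coordinates $(x,y,w)\in\C\times\C\times\C^{n-2}$. For $n=2$, everything that involves $w$ is omitted.

Let $Y=P\partial_x+Q\partial_y$ be as in Examples \ref{ex:plane}, with non-real residues, and such that $e^{2\pi i\alpha_1}$ and $e^{2\pi i\alpha_2}$ already generate a dense subgroup of $\C^*$. For homogeneous polynomials $H(x,y)$ and $A(x,y)$ of degrees $\nu$ and $\nu-1$, put
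\[
X^0=Y+H\,(x\partial_x+y\partial_y)+\sum_i w_i\,(A+w_i^{\nu-1})\,\partial_{w_i}.
\]
Its principal part has an isolated zero, and this is an open condition.

Blow up the origin, with coordinates $t=y/x$, $\zeta=w/x$ and $x$. The surface $\zeta=0$ is invariant, and on it
\[
\frac{dx}{dt}=\frac{xP(1,t)+x^2H(1,t)}{D(t)}.
\]
Fix a base point $t_0$, and let $\phi$ be the branch of $\mathrm{const}\cdot\prod(t-t_j)^{-\alpha_j}$ with $\phi(t_0)=1$. For $a\in\Pi=\pi_1(\C\setminus\{t_j\},t_0)$, let $c(a)$ be the factor by which $\phi$ is multiplied along $a$, and put
\[
\beta(a)=\int_a\phi\,\frac{H(1,t)}{D(t)}\,dt,\qquad I(a)=\int_a\phi^2\,dt .
\]
By \eqref{e:res}, $(\phi/x)'=-\phi H/D$. So the holonomy of $a$ on $\zeta=0$ is
\begin{equation}\label{e:affine}
x\longmapsto \frac{c(a)\,x}{1-\beta(a)x}.
\end{equation}
The derivative of the holonomy in $\zeta$ at the origin is the scalar $\kappa(a)=\exp\int_a(A-P)D^{-1}dt$.

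\begin{lemma}\label{l:comm}
For $H$ outside a subspace of dimension at most $2$, there is an element $p$ of the commutator subgroup $\Pi'$ with $\beta(p)\ne0$ and $I(p)\ne0$.
\end{lemma}

\begin{proof}
On $\Pi'$, both $\beta$ and $I$ are homomorphisms. A group is not a union of two proper subgroups, so it suffices to show that neither vanishes identically.

Suppose $\int_p\phi^kr\,dt=0$ for all $p\in\Pi'$, where $(k,r)$ is $(1,H/D)$ or $(2,1)$. The monodromy of the primitives of $\phi^kr$ is then an abelian group of affine maps, not all translations, so it has a fixed point. Thus there is a primitive $q\phi^k$ with $q$ single-valued. Having moderate growth, $q$ is rational, and
\[
q'-kq\sum_j\frac{\alpha_j}{t-t_j}=r.
\]
Since the $\alpha_j$ are not real and $r$ has at most simple poles, $q$ is a polynomial. If $\deg q\ne k$, the left side has degree $\deg q-1$ at infinity.

For $k=1$ this forces $\deg q\le1$, which confines $H$ to a subspace of dimension at most $2$. For $k=2$, the polynomial $q$ vanishes at every $t_j$. So $\deg q\ge3$, and the left side cannot equal $1$.
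\end{proof}

The space of polynomials $H$ has dimension $\nu+1\ge3$, so we can fix $H$ and $p$ as in the lemma. Put $\eta=10^{-3}$, $\delta=\eta/100$ and $\omega=e^{2\pi i/3}$, and let $\theta=x\,dy-y\,dx=x^2dt$.

\begin{lemma}\label{l:letters}
For suitable $A$, there are loops $a_1,a_2,a_3$, constants $C\ge1$ and $I_0\neq0$, and linear rescalings of $\zeta$ and $x$, with the following property. If $(X_\nu,X_{\nu+1})$ is close to $X^0$, then the holonomy of $X$ along $a_i$ is defined for $|\zeta|\le1$ and $|x|\le x_*$, for some $x_*>0$ depending on $X$. It has the form $F_i=(f_i,\,xe^{v_i})$, where
\begin{gather*}
|f_i|\le\tfrac12,\qquad \|\partial_\zeta f_i\|\le\tfrac12,\qquad \|\partial_xf_i\|\le C,\\
|v_i(\zeta,0)-\eta\omega^i|\le\delta,\qquad \|\partial_\zeta v_i\|\le\delta/C,\qquad |\partial_xv_i+1|\le\delta .
\end{gather*}
The integral of $\theta$ along the lift of $a_i$ from $(\zeta,x)$ is $x^2I_i(\zeta,x)$, with $|I_i/I_0-1|\le\delta$.
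\end{lemma}

\begin{proof}
The residues of $A/D$ at $t_1$ and $t_2$ can be prescribed. Choose them so that $\log|\kappa|$ and $\log|c|$ are independent on the lattice generated by the classes of loops around $t_1$ and $t_2$. By density, this lattice contains distinct elements along which $c\to1$. Along them $|\log|\kappa||\to\infty$, so after taking inverses $\kappa\to0$. Using density again, we find loops $e_i$ with $|\log c(e_i)-\eta\omega^i|<\delta/2$ and $|\kappa(e_i)|<1/4$.

Put $a_i=p^me_i$. This has the same $c$ and $\kappa$ as $e_i$, while
\[
\beta(a_i)=m\beta(p)+\beta(e_i),\qquad I(a_i)=mI(p)+I(e_i).
\]
Take $m$ large and use $-m\beta(p)x$ as the new coordinate $x$. By \eqref{e:affine}, the conditions on $v_i$, $\partial_xv_i$ and $I_i$ hold strictly for $X^0$ at the origin.

Now use $\zeta/\lambda$ as the new coordinate $\zeta$, and let $\lambda\to0$. Since $f_i(0,x)=0$, on $\{|\zeta|\le1,\,x=0\}$ the map $f_i$ tends to $\kappa(a_i)\zeta$, the derivative $\partial_xf_i$ stays bounded, and $\partial_\zeta v_i\to0$. So for suitable $C$ and small $\lambda$, all the inequalities hold strictly for $X^0$ on that set.

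At $x=0$ the quantities involved depend only on $(X_\nu,X_{\nu+1})$, and they do so continuously. The inequalities therefore persist for nearby pairs, and then for small $|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:open}]
Let $X$ be as in Lemma \ref{l:letters}. We choose indices $i_0,i_1,\dots$ inductively. Put $\zeta^0_0=0$ and $L_0=0$. Given $L_j$, choose $i_j$ with $\Re(\overline{L_j}\,\omega^{i_j})\le-|L_j|/2$, and set
\[
\zeta^0_{j+1}=f_{i_j}(\zeta^0_j,0),\qquad L_{j+1}=L_j+v_{i_j}(\zeta^0_j,0).
\]
If $|L_j|\le2\eta$, then $|L_j+\eta\omega^{i_j}|^2\le|L_j|^2-\eta|L_j|+\eta^2\le3\eta^2$, so $|L_{j+1}|\le2\eta$. Hence this bound holds for all $j$. Also $|L_{j+1}-L_j|\ge\eta-\delta$, so $|L_k|\ge\eta/3$ for infinitely many $k$. Fix such a $k$, large, and let $F=F_{i_{k-1}}\circ\dots\circ F_{i_0}$.

Take $|\zeta|\le1$ and $k|x|\le10\eta$, and let $(\zeta_j,x_j)$ be the successive images of $(\zeta,x)$. The distances $d_j=|\zeta_j-\zeta^0_j|$ satisfy $d_0\le1$ and $d_{j+1}\le d_j/2+C|x_j|$. Thus $\sum_{l<j}d_l\le2+2C\sum_{l<j}|x_l|$. Writing $\Phi_j=\sum_{l<j}v_{i_l}(\zeta_l,x_l)$, we have $x_j=xe^{\Phi_j}$ and
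\begin{equation}\label{e:sum}
\Bigl|\Phi_j-L_j+\sum_{l<j}x_l\Bigr|\le2\delta+3\delta\sum_{l<j}|x_l|.
\end{equation}
If $|x_l|\le2|x|$ for $l<j\le k$, this gives $|\Phi_j|<23\eta$. By induction the whole orbit is defined, and $|x_j-x|\le0.03\,|x|$. Now \eqref{e:sum} yields $|\Phi_k+kx|<3\eta$.

For fixed $x$, the holomorphic map $\zeta\mapsto\zeta_k$ sends the unit ball into the ball of radius $1/2$. It therefore has a unique fixed point $\zeta(x)$, which depends holomorphically on $x$. The fixed points of $F$ with $x\ne0$ correspond to the non-zero roots of $\Phi(x)=\Phi_k(\zeta(x),x)$. By Rouch\'e's theorem, $\Phi$ has exactly one root in $k|x|<10\eta$. This root is not $0$, because $|\Phi(0)-L_k|\le2\delta<|L_k|$.

We have found a limit cycle $\gamma$ within distance $O(1/k)$ of the origin. Moreover
\[
\int_\gamma\theta=\sum_{j<k}x_j^2\,I_{i_j}(\zeta_j,x_j)\ne0,
\]
since each term differs from $x^2I_0$ by less than a tenth of its modulus. By Lemma \ref{l:zero}, $\gamma$ has positive height for any radius function, once $k$ is large. Theorem \ref{t:obstruction} applies.
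\end{proof}

\section{Foliations in the plane}\label{s:plane}

In this section $n=2$, $\nu\ge2$, and $X_\nu$ is generic in the sense of Examples \ref{ex:plane}. We call $\F$ \emph{logarithmic} if it is defined by a form $\sum\alpha_j\,df_j/f_j$, where the $f_j$ are reduced equations of the separatrices.

\begin{theorem}\label{t:plane}
i) If $\F$ is logarithmic, then it is a cone, and the balls stabilise for some radius function.

ii) If $\F$ is not logarithmic, then it is not a cone. Moreover, for every radius function there is $\e_0>0$ such that each equivalence class among the balls $\B_\e$, $\e<\e_0$, is at most countable.
\end{theorem}

\begin{proof}[Proof of i)]
Put $f=\prod f_j$ and $\Omega=f\sum\alpha_j\,df_j/f_j=\Omega_1dx+\Omega_2dy$, and let $R$ be the radial field. Then $|\Omega|\asymp|z|^\nu$ and $f-\Omega(R)=O(|z|^{\nu+2})$. Consider the real flow of
\[
V=R+\frac{f-\Omega(R)}{|\Omega|^2}\,\bigl(\overline{\Omega}_1\partial_x+\overline{\Omega}_2\partial_y\bigr).
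\]
Since $\Omega(V)=f$, this flow preserves the separatrices and the closed form $\Omega/f$. So it preserves $\F$. As $V=R+O(|z|^2)$, the backward flow contracts a small round ball to $0$, and $\F$ is a cone.

Let $\tau(z)$ be the time needed to reach the sphere $|z|=r_0$, and put $g=r_0^2e^{-2\tau}$. This is real analytic away from $0$. In the coordinates $(\log|z|,z/|z|)$, the field $V-R$ and its derivatives are $O(|z|)$, which is integrable along orbits. By Gronwall's inequality, $\log(g/|z|^2)$ is $O(r_0)$ in the $C^2$ norm of these coordinates. So $g$ is a radius function for small $r_0$, and the flow permutes its balls.
\end{proof}

For ii), let $G$ be the holonomy group of $E^*$. We recall the classical argument showing that $\F$ is logarithmic when $G$ is abelian. In that case $G$ is linear in a coordinate $s$ that linearises one of its hyperbolic elements. The form $ds/s$ then extends along the leaves to a neighbourhood of $E^*$. Near each $p_j$ it is a multiple of the logarithmic form given by Poincar\'e's linearisation theorem, since the quotient is invariant under a contraction. We get a closed form with simple poles that defines $\F$, and blowing down gives the required expression.

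So from now on $G$ is non-abelian. We lift paths in $E^*$ to nearby leaves using the lines through the origin. Take small disjoint circles $C_1,C_2,C_3$ around $p_1,p_2,p_3$, oriented so that their holonomies contract. Let $T$ be the transversal over a point of $C_1$, with a coordinate $s$ in which the holonomy of $C_1$ is $h(s)=\mu s$, $|\mu|<1$.

\begin{lemma}\label{l:rigid}
Given $\e>0$, there is a punctured disc $T_0^*\subset T$ around $0$ with the following property. Let $\psi_k:\B_{\e/2}\to\C^2$ be continuous maps that preserve leafwise paths and converge uniformly to the identity. For each compact $K\subset T^*_0$ and all large $k$, the map $\psi_k$ sends every point of $K$ into its own local plaque.
\end{lemma}

\begin{proof}
Call a holonomy map \emph{allowed} if it is realised, on the compact set under consideration, by paths in $\{0<g<\e/2\}$. Projecting $\psi_k$ along local plaques gives maps $\sigma_k$ into $T$ that converge to the identity on compact sets. For large $k$, the map $\sigma_k$ commutes with any given allowed map, because $\psi_k$ sends the corresponding paths to uniformly close leafwise paths.

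For $u\in G$, the maps $h^{-j}uh^j$ converge to $s\mapsto u'(0)s$. The multipliers $u'(0)$ are dense in $\C^*$. So if $T_0^*$ is small, every linear map is a uniform limit of allowed maps on any compact subset of $T_0^*$ that it sends into $T_0^*$.

Some $u\in G$ is not linear. The function $su'(s)/u(s)$ is then non-constant and equals $1$ at $0$, so it has modulus less than $1$ at arbitrarily small points $s_0\neq0$. Put $c_0=s_0/u(s_0)$. For $c$ near $c_0$, the maps $cu$ contract a fixed closed disc $\Delta$ centred at $s_0$ into its interior. If $\Delta'$ is a much smaller concentric closed disc, the images of its interior under these maps cover $\Delta'$. By compactness and approximation, there are allowed contractions $H_1,\dots,H_q$ of $\Delta$ with $\Delta'\subset\bigcup H_i(\Delta')$.

For each $j$, any $s\in\Delta'$ can thus be written as $H_{i_1}\cdots H_{i_j}(s')$, with $s'$ and all the intermediate points in $\Delta'$. Take $k$ so large that $\sigma_k(\Delta')\subset\Delta$ and $\sigma_k$ commutes with the $H_i$ on $\Delta'$. Then $\sigma_k(s)=H_{i_1}\cdots H_{i_j}(\sigma_k(s'))$. Letting $j\to\infty$ gives $\sigma_k(s)=s$.

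Finally, each point of $K$ has a neighbourhood that an allowed map sends into $\Delta'$. Finitely many such neighbourhoods cover $K$, so $\sigma_k$ is the identity on $K$ for large $k$.
\end{proof}

The fixed point of $H_1$ gives a limit cycle in $\B_{\e/2}$ which, for small $\e$, lies on none of the $\nu+1$ separatrices. By Lemma \ref{l:zero} and Theorem \ref{t:obstruction}, $\F$ is not a cone. The next lemma provides mountain passes at every small level.

\begin{lemma}\label{l:pass}
There is $\e_0>0$ with the following property. For each $\e<\e_0$ there is a continuous family of leafwise paths $\gamma_s$, $s\in[s_1,\rho]$, starting in $T_0^*$ and with both endpoints in $\{g<\e/2\}$, such that $b(\gamma_{s_1})<\e<b(\gamma_\rho)$.
\end{lemma}

\begin{proof}
Choose an arc $\lambda$ in $E^*$ from the base point on $C_1$ to $C_2$, missing $C_3$. Choose an arc $\lambda'$ in $E^*$ with both ends on $C_3$, which misses $C_1\cup C_2$ and crosses $\lambda$ exactly once, transversally. For $0<s\le\rho$, let $\gamma_{s,m}$ be the lift of $C_1^{-m}\lambda\, C_2^m$ in which $\lambda$ is lifted from $s\in T$. It starts at $\mu^ms$. If $\rho$ is small, these paths lie within distance $O(s)$ of $0$, uniformly in $m$. Their endpoints tend to $0$ as $m\to\infty$, uniformly in $s$.

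Lift $\lambda'$ through its crossing point with $\gamma_{\rho,m}$. Continue both ends around $C_3$ in the expanding direction, until they reach a small distance from $0$ that is fixed independently of $\rho$. If $\rho$ is small enough, $g$ is larger at these ends than on any $\gamma_{\rho,m}$. Projecting to $E$ shows that this arc crosses $\gamma_{\rho,m}$ exactly once. So it lifts to a wall of some level $\e_0>0$ independent of $m$, and $b(\gamma_{\rho,m})>\e_0$ by Lemma \ref{l:wall}.

Given $\e<\e_0$, choose $s_1$ so that $g<\e$ on all the paths $\gamma_{s_1,m}$. Then take $\gamma_s=\gamma_{s,m}$ with $m$ large.
\end{proof}

\begin{proof}[End of the proof of ii)]
Suppose that uncountably many balls $\B_\e$ with $\e<\e_0$ are equivalent to one ball $\B$, and choose an equivalence from $\B$ to each. The space $C(\B,\C^2)$ is separable, so one of these equivalences is a uniform limit of others. Composing, we obtain equivalences $\B_\e\to\B_{\e_k}$ that converge uniformly to the identity, with $\e_k\ne\e$. Necessarily $\e_k\to\e$. Let $\psi_k$ be this equivalence or its inverse, whichever maps the larger ball onto the smaller. Then also $\sup|\psi_k-\mathrm{id}|\to0$.

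By Lemmas \ref{l:pass} and \ref{l:cont}, for large $k$ there is $s_k$ such that $b(\gamma_{s_k})$ lies strictly between $\e$ and $\e_k$. We may assume that $s_k$ converges. The height is then attained by a path $\gamma_k'$ in a fixed compact subset of the covering tube. This path lies in the larger ball, so $\psi_k\gamma'_k$ is a leafwise path in the smaller ball.

For large $k$, the path $\psi_k\gamma_k'$ lifts to the tube close to $\gamma_k'$. By Lemma \ref{l:rigid}, the lift lies in the same fibre as $\gamma'_k$. Join its endpoints to those of $\gamma'_k$ by short paths in that fibre; on them $g$ is less than $3\e/4$. This gives $b(\gamma_{s_k})\le\min(\e,\e_k)$, a contradiction.
\end{proof}

\begin{remark}\label{r:example}
Case ii) contains explicit polynomial fields. Take $X=Y+H(x\partial_x+y\partial_y)$ as in Section \ref{s:open}, with $H$ as in Lemma \ref{l:comm}. By \eqref{e:affine} its holonomy group is non-abelian. So it is not logarithmic, since the holonomy of a logarithmic foliation preserves a form with a simple pole and is therefore linearisable.
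\end{remark}

\section{The links}\label{s:spheres}

Let $n=2$ and let $g$ be an analytic Morse function of index $0$. The leaves of $\F$ cut out on $\s_\e$ a real one-dimensional foliation $\F_\e$, the \emph{link}, which is singular at the contacts. Two links are \emph{equivalent} if a homeomorphism of the spheres matches their singular sets and their leaves. Question 1 of \cite{LS} asks whether all small links are equivalent when the contacts are non-degenerate. (Its other hypothesis, that the contacts form an analytic set, is automatic here.)

\begin{theorem}\label{t:no}
There is a germ $\F$ in $\C^2$ whose contacts with the small round spheres are all non-degenerate, and such that for every analytic Morse function $g$ of index $0$ and every $\e_0>0$, the links $\F_\e$, $\e<\e_0$, fall into infinitely many equivalence classes.
\end{theorem}

\begin{proof}
Let $\alpha>0$ be irrational and not a Brjuno number, and put $q(z)=e^{-2\pi i\alpha}z+z^2$. We use three known results.
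\begin{itemize}
\item Every neighbourhood of $0$ contains a whole periodic orbit of $q$ other than $\{0\}$ (Yoccoz \cite{Yo}).
\item A quadratic polynomial has at most one non-repelling cycle in $\C$ (Douady \cite{Do}). So all these orbits are repelling.
\item There is a germ $X=x\partial_x-y(\alpha+a(x,y))\partial_y$, with $a(0)=0$, whose holonomy along $y=0$ is analytically conjugate to $q$ (P\'erez Marco and Yoccoz \cite{PY}).
\end{itemize}

In a small bidisc $\{|x|,|y|\le r\}$, the real flow of $X$ increases $|x|$ and decreases $|y|$. So a leafwise loop near $0$ and off the axes is homotopic in its leaf to a loop in $\{|x|=r\}$ on which $|y|$ is small. Let $k$ be the winding number of $x$ along it. If $k=0$, the holonomy is trivial. If $k\ne0$, the loop corresponds to a small periodic orbit of $q$ whose period divides $k$, and its holonomy is attracting or repelling. Since $q$ has finitely many points of each period, these non-zero values of $|k|$ tend to infinity as the loops approach $0$.

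The axes cut $\s_\e$ in two closed orbits of $\F_\e$. Their multipliers are irrational rotations. So they are the only closed orbits whose holonomy is neither trivial, nor attracting, nor repelling, and every equivalence of links preserves this pair.

For each closed orbit with attracting or repelling holonomy, take the larger of the absolute values of its linking numbers with these two circles. Let $m(\e)$ be the minimum over all such orbits. This is an invariant of the link. It is finite, because the small cycles of $q$ give such orbits near the circle in $y=0$. The linking number with the circle in $x=0$ is $\pm k$, so $m(\e)\to\infty$ as $\e\to0$. Hence there are infinitely many classes.

It remains to make the contacts non-degenerate. For small $\kappa>0$, the form $g=|x|^2+|y|^2+2\kappa\Re(x\bar y)$ is the round metric in suitable linear coordinates. Along the flow of the linear part of $X$, in complex time $\sigma+i\tau$, it becomes
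\[
|x|^2e^{2\sigma}+|y|^2e^{-2\alpha\sigma}+2\kappa\,e^{(1-\alpha)\sigma}\Re\bigl(x\bar y\,e^{i(1+\alpha)\tau}\bigr).
\]
At a contact, $x\bar y$ is real and non-zero. There $g_{\sigma\tau}=0$ and $g_{\tau\tau}=-2\kappa(1+\alpha)^2x\bar y\neq0$, while $g_{\sigma\sigma}>0$ for small $\kappa$. So the linear part has only non-degenerate contacts. By rescaling and compactness of the unit sphere, the same holds for $X$ near $0$.
\end{proof}

We now show that this behaviour is exceptional in the plane. Let $g=|z|^2$, and let $X_\nu$ be as in Examples \ref{ex:plane}. On the leaves of $X_\nu$, the function $\log|z|$ equals, up to a constant,
\[
u(t)=\tfrac12\log(1+|t|^2)-\Re\sum\alpha_j\log(t-t_j).
\]
Its differential is a smooth closed form on $E^*$. Consider the following conditions.
\begin{itemize}
\item[(a)] $\sum_{j\in J}\Im\alpha_j\ne0$ for every non-empty proper set $J$ of indices.
\item[(b)] The zeros of $du$ are non-degenerate, and no level curve joins two different zeros.
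\end{itemize}

These conditions hold for almost every choice of residues. This is clear for (a). For (b), varying $\alpha_1$ with $\alpha_1+\alpha_2$ fixed changes $du$ by the real part of a multiple of $d\log\frac{t-t_1}{t-t_2}$. This form has no zeros, so Sard's theorem gives non-degeneracy. Its integral along a path with distinct endpoints is non-zero. So the difference of two critical values, along any of the countably many homotopy classes of paths, vanishes only on a null set.

\begin{theorem}\label{t:yes}
If $X_\nu$ satisfies {\rm(a)} and {\rm(b)}, then, whatever the terms of higher order, the contacts with small round spheres are non-degenerate and all small round links are equivalent.
\end{theorem}

\begin{proof}
We first describe the links, and then construct a flow that carries one to another.

By (a), the level curves of $u$ spiral into each $p_j$. Remove small discs around these points, leaving a compact surface $E_0$ whose boundary is transverse to the level curves. The periods of $du$ on simple closed curves form a finite set. So a non-closed level curve in $E_0$ cannot cross a short transversal twice, and each of its ends either leaves $E_0$ or tends to a zero. By (a), a simple closed curve contained in a level bounds a disc in $E_0$. By (b), each connected level in $E_0$ is thus a compact graph with at most one zero, and it has a simply connected neighbourhood.

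After rescaling, $X$ on small spheres converges smoothly to $X_\nu$ on the unit sphere. By compactness, the picture persists in the following form. The contacts are non-degenerate. They form a surface $M$ transverse to $\F$, on which $g$ has no critical point. The cones over the removed discs are tubes around the separatrices. Inside a tube, each orbit of a link, other than the separatrix circle, crosses the boundary once and converges to that circle in one direction.

Call a connected component of the intersection of a leaf with a sphere a \emph{level}. Outside the tubes, each level other than the separatrix circles is a compact graph $\Lambda$. It contains at most one contact and lies in a disc of its leaf.

Fix small $\e'<\e$, and work near the shell $\{\e'\le g\le\e\}$, off the separatrices. Near $\Lambda$ there is a holomorphic submersion $w$ that is constant on the plaques and vanishes on $\Lambda$. Restrict to the points near $\Lambda$ where $|w|$ and $|g-g(\Lambda)|$ are small, and extend $w$ into the tubes along the orbits. This gives a neighbourhood $W_\Lambda$ that is a union of levels. A bump function of $(w,g)$ on $W_\Lambda$ extends smoothly by zero.

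On $W_\Lambda$ there is a vector field $V_\Lambda$ with $V_\Lambda(g)=1$ and with $V_\Lambda(w)$ a smooth function of $w$. If $\Lambda$ has no contact, this holds because $(w,g)$ is a submersion. Near a contact, the Morse lemma with parameters gives coordinates $(w,\xi)$ in which $g=g_M(w)+Q_0(\xi)$, with $Q_0$ quadratic and $dg_M\neq0$. Choose a field $v(w)$ with $v(g_M)=1$, and lift it keeping $\xi$ fixed. Away from the contact, lift $v+\partial_g$ by the submersion $(w,g)$, and patch the two lifts.

Finitely many of the $W_\Lambda$ cover the shell off the separatrices, since every such level meets the compact complement of the open tubes. Glue the $V_\Lambda$ with a partition of unity made from the bump functions above. The resulting field $V$ satisfies $V(g)=1$, and locally $V(w)$ is a smooth function of $(w,g)$. Its local flow therefore preserves $M$ and the orbits of the links.

It remains to control $V$ near a separatrix. Let $x$ be a coordinate along it. Adding to $V$ a field tangent to the orbits of the links, we arrange that $V(\arg x)=0$ there. The holonomy of the separatrix is hyperbolic, so there is a transverse first integral $w$, vanishing on it, that is defined up to constant factors. The function $V(w)/w$ is single-valued and constant along the orbits. These all meet a fixed compact set off the separatrix, so $V(w)/w$ is bounded. In the coordinates $(w,g,\arg x)$, the flow of $V$ therefore neither reaches nor leaves the separatrix, and it extends continuously to it, as does its inverse. At time $\e-\e'$ it is an equivalence from $\F_{\e'}$ to $\F_\e$.
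\end{proof}

Combining Theorems \ref{t:plane} and \ref{t:yes} gives the following; it applies for instance to almost all the fields of Remark \ref{r:example}.

\begin{corollary}
Let $\nu\ge2$. For almost every principal part of degree $\nu$ in the plane, and every non-logarithmic germ with that principal part, the small round spheres carry a single topological type of foliation, while the balls they bound carry a continuum of types.
\end{corollary}

Two problems remain open in dimension $n\ge3$. We have not shown that the germs of Theorem \ref{t:open} have uncountably many types of balls. We also do not know whether the links, like the balls, can fail to stabilise on an open set of jets.

\end{document}
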